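\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\T{{\mathcal T}}
\def\GL{{\rm GL}}
\def\GOE{{\rm GOE}}
\def\Pf{{\rm Pf}}
\newcommand{\D}{\mathrm{d}}

\title{How often does an integral quadratic form have a zero?\\
A proof without recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bhargava, Cremona, Fisher, Jones and
Keating on the probability that a random integral quadratic form in $n$
variables is isotropic. Every anisotropic form over $\Z_p$ arises, by an
essentially unique substitution, from a form with no primitive zero modulo
$p^2$. The density of anisotropic forms is therefore a single count modulo
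$p^2$ multiplied by $n$ geometric series. This gives one formula for all $n$
and all $p$, including $p=2$. We pass from local to global densities by an
elementary estimate, without appeal to a general sieve theorem.
\end{abstract}

\section{Introduction}

A quadratic form
\[
Q(x_1,\ldots,x_n)=\sum_{1\le i\le j\le n}c_{ij}x_ix_j
\]
is \emph{isotropic} over a ring if it has a nonzero zero with coordinates in
that ring, and \emph{anisotropic} otherwise. Bhargava, Cremona, Fisher, Jones
and Keating \cite{BCFJK} found the probability that a form with random integer
coefficients is isotropic over $\Z$. For quaternary forms drawn from the
Gaussian Orthogonal Ensemble (GOE), their answer is
\begin{equation}\label{quat}
\left(\frac12+\frac{\sqrt2}{8}+\frac1\pi\right)
\prod_p\left(1-\frac{p^3}{4(p+1)^2(p^4+p^3+p^2+p+1)}\right)\approx 98.3\%.
\end{equation}
The purpose of this paper is to prove their theorem, in its full generality,
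by a simpler argument.

Put $N=n(n+1)/2$, identify a form with its vector of $N$ coefficients, and let
$\|Q\|=\max|c_{ij}|$. Following \cite{BCFJK}, a \emph{nice distribution} is a
piecewise smooth, rapidly decaying function $D$ on $\R^N$ with integral $1$.
All we shall use is that $D$ is continuous almost everywhere and that
$D(y)=O((1+\|y\|)^{-N-1})$ on $\R^N$. The probability of a set $S$ of integral
forms with respect to $D$ is
\begin{equation}\label{prob}
\lim_{X\to\infty}\frac{\sum_{Q\in S}D(Q/X)}{\sum_{Q\in\Z^N}D(Q/X)},
\end{equation}
when this exists. We write $\rho_n^D$ for the probability of isotropy over
$\Z$. We write $\rho_n^D(\infty)$ for the integral of $D$ over the indefinite
real forms, and $\rho_n(p)$ for the Haar measure of the set of isotropic forms
in $\Z_p^N$.

The four theorems below are those of \cite{BCFJK}. The first reduces the
problem to the individual places.

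\begin{theorem}\label{product}
Let $D$ be a nice distribution. An integral form is isotropic over $\R$ with
probability $\rho_n^D(\infty)$, and over $\Z_p$ with probability $\rho_n(p)$.
The probability $\rho_n^D$ exists, and
\[
\rho_n^D=\rho_n^D(\infty)\prod_p\rho_n(p).
\]
\end{theorem}

The second evaluates the factors at the primes.

\begin{theorem}\label{local}
For every prime $p$,
\begin{gather*}
\rho_1(p)=0,\qquad \rho_2(p)=\frac12,\qquad \rho_3(p)=1-\frac{p}{2(p+1)^2},\\
\rho_4(p)=1-\frac{p^3}{4(p+1)^2(p^4+p^3+p^2+p+1)}.
\end{gather*}
If $n\ge5$, then every form over $\Z_p$ is isotropic, so $\rho_n(p)=1$.
\end{theorem}

We obtain all these values from the identity
\begin{equation}\label{master}
1-\rho_n(p)=\frac{1}{1+t+\cdots+t^n}\sum_{r+s=n}w_rw_s\,t^{s(s+1)/2},
\qquad t=\frac1p,
\end{equation}
in which $w_0=w_1=1$, $w_2=1/(2+2t)$, and $w_r=0$ for $r\ge3$.

For the real place, let $G$ be an $n\times n$ matrix of independent standard
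Gaussians. The GOE is the law of $(G+G^{\mathsf T})/\sqrt2$. The quadratic
form with this matrix has a Gaussian density, which is a nice distribution.
Let $\beta_{1/2}(a,b)=\int_0^{1/2}v^{a-1}(1-v)^{b-1}\,\D v$.

\begin{theorem}\label{real}
For every $n\ge1$,
\[
\rho_n^{\GOE}(\infty)=1-\frac{\Pf(A)}{2^{(n-1)(n+4)/4}\prod_{m=1}^n\Gamma(\frac m2)}.
\]
Here $A$ is the skew-symmetric matrix of size $2\lceil n/2\rceil$ with
\[
a_{ij}=\begin{cases}
2^{i+j-2}\,\Gamma(\frac{i+j}2)
\bigl(\beta_{1/2}(\frac i2,\frac j2)-\beta_{1/2}(\frac j2,\frac i2)\bigr)
 & \text{for } i<j\le n,\\[3pt]
2^{i-1}\,\Gamma(\frac i2) & \text{for } i<j=n+1 \text{ and $n$ odd}.
\end{cases}
\]
\end{theorem}

Since $\sum_p(1-\rho_n(p))$ diverges for $n\le3$, these three results together
give the main theorem.

\begin{theorem}\label{main}
For every nice distribution $D$,
\[
\rho_n^D=\begin{cases}
0 & \text{if } n\le3,\\[3pt]
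\rho_4^D(\infty)\displaystyle\prod_p
\left(1-\frac{p^3}{4(p+1)^2(p^4+p^3+p^2+p+1)}\right) & \text{if } n=4,\\[3pt]
\rho_n^D(\infty) & \text{if } n\ge5.
\end{cases}
\]
For the GOE, the value of $\rho_n^D(\infty)$ is given by Theorem~\ref{real}.
\end{theorem}

Several proofs of Theorem~\ref{local} are known. The original one introduces
six auxiliary probabilities of isotropy and solves a system of six recursions
for them. Kovaleva \cite{Ko} determined, for odd $p$, the distribution of the
$\Z_p$- and $\Q_p$-equivalence classes of a random form, and recovered
Theorem~\ref{local} for those primes. Drakengren and Fisher \cite{DF} extended
the theorem to isotropic subspaces of any dimension, both by recursion and by
way of Kovaleva's results. For the product formula, \cite{BCFJK} and \cite{DF}
invoke theorems of Poonen--Voloch \cite{PV} and Poonen--Stoll \cite{PS}
respectively, which rest on Ekedahl's sieve \cite{Ek}. The proof given here
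needs no recursion, no classification of $p$-adic forms, no orders of
orthogonal groups, and no sieve theorem.

The paper is arranged as follows. Section~\ref{sec:global} proves
Theorem~\ref{product}. Only $n=4$ requires control of the large primes. There
we use Ekedahl's idea of fixing some coefficients before the others, which for
this problem leads to a single linear congruence.

Section~\ref{sec:local} proves \eqref{master} and Theorem~\ref{local}, and
contains the main simplification: we sort anisotropic forms by the lattice on
which they take integral values. The ingredients are classical. That this set
is a lattice is the uniqueness of the maximal lattice in an anisotropic space
\cite[91:1]{OM}. The two residue forms in Lemma~\ref{count} are Springer's
\cite{Sp}, and the geometric series are the local factor of the zeta function
of $\Z^n$ \cite[Ch.~15]{LS}. Sums over overlattices are also familiar in the
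theory of representation densities; see \cite{Ki,CY}. We have not seen these
ideas applied to the probability of isotropy.

Section~\ref{sec:real} proves Theorem~\ref{real}. Here the route of
\cite{BCFJK}, through de Bruijn's identity \cite{dB}, is already short, and we
follow it with no claim of novelty. We include a brief proof of the identity,
using the exterior algebra as Luque and Thibon do \cite{LT}.

Apart from Hensel's lemma and the Hermite normal form, we quote three textbook
results. The \emph{Hasse--Minkowski theorem} says that an integral form is
isotropic over $\Z$ if and only if it is isotropic over $\R$ and over every
$\Q_p$ \cite[Ch.~IV]{Se}. \emph{Chevalley's theorem} says that a quadratic
form over $\F_p$ in at least three variables is isotropic \cite[Ch.~I]{Se}.
The third is the eigenvalue density of the GOE, stated in \eqref{goe} below.

Finally, we note that the proof of Theorem~\ref{local} applies over any
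non-archimedean local field, with $1/t$ the order of the residue field.

\section{From local to global: Proof of Theorem~\ref{product}}
\label{sec:global}

Write $B(x,y)=Q(x+y)-Q(x)-Q(y)$, and call $Q$ \emph{degenerate} if
$\det B=0$. The degenerate forms have measure zero in $\R^N$ and in $\Z_p^N$.
The following version of Hensel's lemma is used in this section and the next.

\begin{lemma}\label{hensel}
If $Q$ is anisotropic over $\Q_p$, then
$|B(x,y)|_p^2\le|Q(x)|_p\,|Q(y)|_p$ for all $x,y\in\Q_p^n$.
\end{lemma}

\begin{proof}
Put $a=Q(x)$, $b=B(x,y)$, $c=Q(y)$, and suppose that $|b|_p^2>|ac|_p$. Then
$x$ and $y$ are linearly independent, since otherwise $b^2=4ac$. We have
\[
Q\Bigl(x+\frac{az}{b}\,y\Bigr)=a\Bigl(1+z+\frac{ac}{b^2}z^2\Bigr).
\]
As $ac/b^2\in p\Z_p$, Hensel's lemma gives a root $z\equiv-1\pmod p$ of the
last factor. So $Q$ is isotropic.
\end{proof}

In particular, if $Q\in\Z_p^N$ is anisotropic and $x,y\in\Z_p^n$, then
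\begin{equation}\label{radical}
p\mid Q(x)\quad\Longrightarrow\quad p\mid B(x,y).
\end{equation}
We first treat finitely many places.

\begin{lemma}\label{finite}
Let $F$ be a real function on $\R^N$, continuous almost everywhere, with
$F(y)=O((1+\|y\|)^{-N-1})$. Let $\Sigma$ be a finite set of primes, and $S$
the set of integral forms isotropic over $\Q_p$ for all $p\in\Sigma$. Then
\[
\lim_{X\to\infty}X^{-N}\sum_{Q\in S}F(Q/X)=\int F\cdot\prod_{p\in\Sigma}\rho_n(p).
\]
\end{lemma}

\begin{proof}
By linearity we may take $F\ge0$. For any residue class $a$ modulo $m$, the
Riemann sum $(m/X)^N\sum_{Q\equiv a}F(Q/X)$ tends to $\int F$, by dominated
convergence applied to the corresponding step functions. By the Chinese
Remainder Theorem, the lemma therefore holds with isotropy at $p$ replaced by
any congruence condition modulo a power of $p$, and $\rho_n(p)$ by the measure
of that condition.

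The anisotropic forms are open in $\Z_p^N$, because such a form is bounded
away from $0$ on the compact set of primitive vectors. The nondegenerate
isotropic forms are open too: such a form has $Q(x)=0\ne B(x,y)$ for some
$x,y$, so all nearby forms violate the inequality of Lemma~\ref{hensel}. These
two open sets have total measure $1$. Hence the isotropic forms can be
squeezed between two congruence conditions whose measures are arbitrarily
close to $\rho_n(p)$, and the lemma follows.
\end{proof}

Next we bound the effect of the large primes on quaternary forms.

\begin{lemma}\label{tail}
Let $M\ge2$ and $H\ge16$ be integers. Among the integral quaternary forms with
$\|Q\|\le H$, the proportion anisotropic over $\Q_p$ for some $p>M$ is at most
$12/M+9/H$.
\end{lemma}

\begin{proof}
Choose the $c_{ij}$ independently and uniformly from the integers in $[-H,H]$.
Each lies in a given class modulo $p$ with probability at most
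$\varepsilon_p=1/p+1/H$. Let
\[
\delta=\det\bigl(B(e_i,e_j)\bigr)_{i,j\le3}
=2c_{33}(4c_{11}c_{22}-c_{12}^2)
+2(c_{12}c_{13}c_{23}-c_{11}c_{23}^2-c_{22}c_{13}^2).
\]
For odd $p$, we have $p\nmid\delta$ provided that $c_{11}$, $c_{22}$ and
$c_{33}$ in turn each avoid one class modulo $p$. Thus
$\P(p\mid\delta)\le3\varepsilon_p$, and letting $p\to\infty$ gives
$\P(\delta=0)\le3/H$.

Now fix $p$ and the six coefficients $c_{ij}$ with $j\le3$. By Chevalley's
theorem we can choose an integral vector $v=(v_1,v_2,v_3,0)\not\equiv0\pmod p$
with $p\mid Q(v)$, depending only on these data. If $Q$ is anisotropic over
$\Q_p$, then $p\mid B(v,e_j)$ for every $j$, by \eqref{radical}. The cases
$j\le3$ force $p\mid\delta$. The case $j=4$ reads
\[
v_1c_{14}+v_2c_{24}+v_3c_{34}\equiv0\pmod p,
\]
and has conditional probability at most $\varepsilon_p$. The proportion in
question is therefore at most
\[
\P(\delta=0)+\sum_{p>M}\varepsilon_p\,\P(\delta\ne0\text{ and }p\mid\delta).
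\]
The primes $p\le H$ contribute at most $\sum_{p>M}12/p^2\le12/M$ to the sum.
Since $|\delta|\le16H^3\le H^4$, a nonzero $\delta$ has at most three prime
factors $p>H$. So the remaining primes contribute at most $3\cdot2/H$.
\end{proof}

We can now prove Theorem~\ref{product}. We use Theorem~\ref{local}, whose
proof needs only Lemma~\ref{hensel} from this section.

Lemma~\ref{finite} with $F=D$ shows that the denominator in \eqref{prob} is
asymptotic to $X^N$, and that isotropy over $\Z_p$ has probability
$\rho_n(p)$. The isotropic real forms make up a cone $I$, which contains the
indefinite forms. Its other members, and its boundary points, are degenerate.
So we may also take $F=D\cdot1_I$. This shows that isotropy over $\R$ has
probability $\rho_n^D(\infty)$, and that the set $S_M$ of integral forms
isotropic over $\R$ and over $\Q_p$ for all $p\le M$ has probability
\[
\rho_n^D(\infty)\prod_{p\le M}\rho_n(p).
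\]
By Hasse--Minkowski, the forms isotropic over $\Z$ are obtained from $S_M$ by
removing the subset $E_M$ of those anisotropic at some $p>M$. It remains to
show that
\[
\eta_M:=\limsup_{X\to\infty}X^{-N}\sum_{Q\in E_M}|D(Q/X)|
\]
tends to $0$ as $M\to\infty$.

If $n\le3$, then Lemma~\ref{finite} gives
$\eta_M\le\int|D|\cdot\prod_{p\le M}\rho_n(p)$, which tends to $0$ by
Theorem~\ref{local}. If $n\ge5$, then $E_M$ is empty. If $n=4$, fix $R>0$.
Apply Lemma~\ref{tail} to the forms with $\|Q\|\le RX$, and
Lemma~\ref{finite} with $\Sigma=\emptyset$ to the rest, to get
\[
\eta_M\le(2R)^{10}\sup|D|\cdot\frac{12}{M}+\int_{\|y\|>R}|D(y)|\,\D y.
\]
Letting $M\to\infty$ and then $R\to\infty$ completes the proof. \qed

\section{Isotropic forms over $\Z_p$: Proof of Theorem~\ref{local}}
\label{sec:local}

\subsection{Preliminaries on lattices}

Fix a prime $p$, and let $\mu$ be the Haar measure on $\Z_p^N$ of total mass
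$1$. Put $t=1/p$, $(t)_k=\prod_{i=1}^k(1-t^i)$ and $L=\Z_p^n$. For a form $Q$
over $\Q_p$, define
\[
\Lambda(Q)=\{x\in\Q_p^n: Q(x)\in\Z_p\}.
\]
The coefficients of $Q$ lie in $\Z_p$ exactly when $\Lambda(Q)\supseteq L$.
Call $Q$ \emph{tight} if $\Lambda(Q)=L$, and let $\T$ be the set of tight
forms. Every vector outside $L$ is $p^{-k}x$ with $k\ge1$ and $x\in L$
primitive. So $Q$ is tight if and only if $Q\in\Z_p^N$ and $p^2\nmid Q(x)$ for
every primitive $x\in L$. In particular, tight forms are anisotropic, and
tightness depends only on $Q$ modulo $p^2$.

\subsection{Counting tight forms}

Let $\theta_r$ be the proportion of $r$-ary forms over $\F_p$ that are
anisotropic. Then $\theta_0=1$ and $\theta_1=1-t$. An anisotropic binary form
corresponds to a nonzero multiple of one of the $(p^2-p)/2$ monic irreducible
quadratics, so $\theta_2=(1-t)^2/2$. By Chevalley's theorem, $\theta_r=0$ for
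$r\ge3$. Thus $\theta_r=(t)_r\,w_r$, with $w_r$ as in \eqref{master}.

\begin{lemma}\label{count}
We have $\displaystyle\mu(\T)=(t)_n\sum_{r+s=n}w_rw_s\,t^{s(s+1)/2}$.
\end{lemma}

\begin{proof}
Let $Q$ be tight. By \eqref{radical}, the zeros of $Q$ modulo $p$ form a
subspace $W\subseteq\F_p^n$, orthogonal under $B$ to all of $\F_p^n$. We
compute the measure of the tight forms with a given $W$, of dimension $s=n-r$.
Since $\GL_n(\Z_p)$ preserves $\mu$ and $\T$, we may write vectors as
$(x,y)\in\Z_p^r\times\Z_p^s$ and assume that $W$ is given by $x\equiv0$. Then
\begin{equation}\label{shape}
Q(x,y)=f(x)+p\,b(x,y)+p\,g(y),
\end{equation}
where $f,g$ are quadratic forms and $b$ is a bilinear form, all over $\Z_p$.
The form $f$ is anisotropic modulo $p$ by the definition of $W$. So is $g$,
because $Q(0,y)=p\,g(y)$ and $Q$ is tight.

Conversely, suppose that $Q$ has the shape \eqref{shape} with $f$ and $g$
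anisotropic modulo $p$, and let $(x,y)$ be primitive. If $x\not\equiv0\pmod p$,
then $Q(x,y)$ is a unit. If $x\equiv0\pmod p$, then
$Q(x,y)\equiv p\,g(y)\not\equiv0\pmod{p^2}$. So $Q$ is tight, with zero set
$W$ modulo $p$.

The three terms of \eqref{shape} involve disjoint sets of coefficients, so
these forms have measure $\theta_r\cdot t^{rs}\cdot t^{s(s+1)/2}\theta_s$. Now
multiply by the number $p^{rs}(t)_n/\bigl((t)_r(t)_s\bigr)$ of $s$-dimensional
subspaces of $\F_p^n$, and sum over $s$.
\end{proof}

\subsection{Summing over lattices}

\begin{lemma}\label{sum}
We have $\displaystyle1-\rho_n(p)=\mu(\T)\prod_{i=2}^{n+1}(1-t^i)^{-1}$.
\end{lemma}

\begin{proof}
Let $Q\in\Z_p^N$ be anisotropic. By Lemma~\ref{hensel}, $B(x,y)\in\Z_p$ for
$x,y\in\Lambda(Q)$, so $\Lambda(Q)$ is a $\Z_p$-module. It is bounded, because
$Q$ is bounded away from $0$ on primitive vectors. Hence it is a lattice
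containing $L$.

Such a lattice is $h^{-1}L$ for a nonsingular matrix $h$ over $\Z_p$, unique
up to left multiplication by $\GL_n(\Z_p)$. We make $h$ unique by putting it
in Hermite normal form: $h$ is upper triangular, $h_{jj}=p^{k_j}$ with
$k_j\ge0$, and $h_{ij}\in\{0,1,\ldots,p^{k_j}-1\}$ for $i<j$. Now
$\Lambda(Q)=h^{-1}L$ if and only if $Q=Q_0\circ h$ with $Q_0$ tight, and every
such $Q_0\circ h$ is anisotropic with coefficients in $\Z_p$. Therefore
\begin{equation}\label{partition}
\{Q\in\Z_p^N: Q\text{ anisotropic}\}=\bigsqcup_h\,\T\circ h .
\end{equation}

The linear map $Q\mapsto Q\circ h$ is triangular in the basis of monomials,
with determinant $\prod_{i\le j}h_{ii}h_{jj}=(\det h)^{n+1}$. So
$\mu(\T\circ h)=\mu(\T)\prod_jt^{(n+1)k_j}$. There are $\prod_jp^{(j-1)k_j}$
matrices $h$ with a given diagonal, and hence
\[
1-\rho_n(p)=\mu(\T)\prod_{j=1}^n\,\sum_{k\ge0}t^{(n+2-j)k}
=\mu(\T)\prod_{i=2}^{n+1}\frac1{1-t^i}.\qedhere
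\]
\end{proof}

\subsection{Conclusion}

Since $(t)_n\prod_{i=2}^{n+1}(1-t^i)^{-1}=(1-t)/(1-t^{n+1})$,
Lemmas~\ref{count} and~\ref{sum} give \eqref{master}. Only the terms with
$r,s\le2$ survive, and we read off the following values.
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c}
n & \sum_{r+s=n}w_rw_s\,t^{s(s+1)/2} & 1-\rho_n(p)\\ \hline
1 & 1+t & 1\\
2 & \dfrac{1+t^3}{2(1+t)}+t=\dfrac{1+t+t^2}{2} & \dfrac12\\
3 & \dfrac{t+t^3}{2(1+t)} & \dfrac{t}{2(1+t)^2}\\
4 & \dfrac{t^3}{4(1+t)^2} & \dfrac{t^3}{4(1+t)^2(1+t+t^2+t^3+t^4)}
\end{array}
\]
With $t=1/p$, these are the values in Theorem~\ref{local}. For $n\ge5$, the
set $\T$ is a union of classes modulo $p^2$ and has measure zero, so it is
empty. By \eqref{partition} there are then no anisotropic forms at all. \qed

\section{Indefinite forms over $\R$: Proof of Theorem~\ref{real}}
\label{sec:real}

\subsection{Preliminaries on the GOE}

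The ordered eigenvalues $\lambda_1\le\cdots\le\lambda_n$ of a GOE matrix have
density
\begin{equation}\label{goe}
\frac{1}{2^{n(n+3)/4}\prod_{m=1}^n\Gamma(\frac m2)}
\prod_{i<j}(\lambda_j-\lambda_i)\prod_ie^{-\lambda_i^2/4};
\end{equation}
see \cite[Theorem~2.5.2]{AGZ}. By Vandermonde's formula, the two products
combine to give $\det(\varphi_i(\lambda_j))$, where
$\varphi_i(x)=x^{i-1}e^{-x^2/4}$. Positive and negative definite matrices are
equally likely, so
\begin{equation}\label{definite}
1-\rho_n^{\GOE}(\infty)=\frac{J}{2^{(n-1)(n+4)/4}\prod_{m=1}^n\Gamma(\frac m2)},
\end{equation}
where $J$ is the integral of $\det(\varphi_i(x_j))$ over $0<x_1<\cdots<x_n$.

\subsection{The Pfaffian identity}

\begin{lemma}[de Bruijn \cite{dB}]\label{pfaff}
We have $J=\Pf(A)$, where $A$ is the skew-symmetric matrix of size
$2\lceil n/2\rceil$ with
\[
a_{ij}=\iint_{0<x<y}\bigl(\varphi_i(x)\varphi_j(y)-\varphi_j(x)\varphi_i(y)\bigr)
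\,\D x\,\D y\qquad(i<j\le n)
\]
and, if $n$ is odd, $a_{i,n+1}=\int_0^\infty\varphi_i(x)\,\D x$ for $i\le n$.
\end{lemma}

\begin{proof}
We work in the exterior algebra on $e_1,\ldots,e_{n+1}$. The Pfaffian of a
skew-symmetric matrix of size $2k$ is the coefficient of $e_1\cdots e_{2k}$ in
$(\sum_{i<j}a_{ij}e_ie_j)^k/k!$. Put $\varphi=\sum_{i\le n}\varphi_ie_i$, and
define
\[
\Omega_0=1,\qquad \Omega_m(y)=\int_0^y\Omega_{m-1}(x)\varphi(x)\,\D x,
\qquad u=\Omega_1,\qquad\omega=\Omega_2.
\]
Then $\Omega_n(\infty)=J\,e_1\cdots e_n$ and
$\omega(\infty)=\sum_{i<j\le n}a_{ij}e_ie_j$. As $\omega$ is central and
$u\varphi u=0$, we have for $k\ge1$
\[
\Bigl(\frac{\omega^k}{k!}\Bigr)'=\frac{\omega^{k-1}u}{(k-1)!}\,\varphi,
\qquad
\Bigl(\frac{\omega^ku}{k!}\Bigr)'=\frac{\omega^k}{k!}\,\varphi.
\]
Since $u(0)=\omega(0)=0$, induction gives $\Omega_{2k}=\omega^k/k!$ and
$\Omega_{2k+1}=\omega^ku/k!$. Evaluating at $\infty$ settles the case $n=2k$.
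If $n=2k+1$, then $\omega^{k+1}=0$ and $(ue_{n+1})^2=0$, so
\[
\frac{(\omega+ue_{n+1})^{k+1}}{(k+1)!}=\frac{\omega^ku}{k!}\,e_{n+1}
=\Omega_n\,e_{n+1},
\]
and again we evaluate at $\infty$.
\end{proof}

\subsection{Evaluation of the entries}

The substitution $x^2=4z$ gives
$\int_0^\infty\varphi_i(x)\,\D x=2^{i-1}\Gamma(\frac i2)$. The substitution
$x^2=4zv$, $y^2=4z(1-v)$, with $z>0$ and $0<v<\frac12$, gives
\[
\iint_{0<x<y}\varphi_i(x)\varphi_j(y)\,\D x\,\D y
=2^{i+j-2}\,\Gamma\bigl(\tfrac{i+j}2\bigr)\,
\beta_{1/2}\bigl(\tfrac i2,\tfrac j2\bigr).
\]
So the matrix of Lemma~\ref{pfaff} is that of Theorem~\ref{real}, which now
follows from \eqref{definite}. This also completes the proof of
Theorem~\ref{main}. \qed

\medskip
For $n=4$, the entries are
\begin{alignat*}{3}
a_{12}&=(2\sqrt2-2)\sqrt\pi,\qquad & a_{13}&=4,\qquad
 & a_{14}&=(10\sqrt2-8)\sqrt\pi,\\
a_{34}&=(14\sqrt2-16)\sqrt\pi,\qquad & a_{24}&=8,\qquad
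 & a_{23}&=(4-2\sqrt2)\sqrt\pi.
\end{alignat*}
Thus $\Pf(A)=a_{12}a_{34}-a_{13}a_{24}+a_{14}a_{23}=(16-4\sqrt2)\pi-32$. The
denominator in Theorem~\ref{real} is $32\pi$, so
$\rho_4^{\GOE}(\infty)=\frac12+\frac{\sqrt2}8+\frac1\pi$, as in \eqref{quat}.

\begin{thebibliography}{99}

\bibitem{AGZ} G.~W.~Anderson, A.~Guionnet and O.~Zeitouni, \emph{An
Introduction to Random Matrices}, Cambridge University Press, 2010.

\bibitem{BCFJK} M.~Bhargava, J.~E.~Cremona, T.~A.~Fisher, N.~G.~Jones and
J.~P.~Keating, What is the probability that a random integral quadratic form
in $n$ variables has an integral zero?, \emph{Int. Math. Res. Not.} (2016),
3828--3848; arXiv:1502.05992.

\bibitem{dB} N.~G.~de Bruijn, On some multiple integrals involving
determinants, \emph{J. Indian Math. Soc.} \textbf{19} (1955), 133--151.

\bibitem{CY} S.~Cho and T.~Yamauchi, A reformulation of the Siegel series and
intersection numbers, arXiv:1805.01666.

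\bibitem{DF} L.~Drakengren and T.~Fisher, The density of integral quadratic
forms having a $k$-dimensional totally isotropic subspace, arXiv:2212.10495.

\bibitem{Ek} T.~Ekedahl, An infinite version of the Chinese remainder theorem,
\emph{Comment. Math. Univ. St. Paul.} \textbf{40} (1991), 53--59.

\bibitem{Ki} Y.~Kitaoka, \emph{Arithmetic of Quadratic Forms}, Cambridge
University Press, 1993.

\bibitem{Ko} V.~Kovaleva, On the distribution of equivalence classes of random
symmetric $p$-adic matrices, arXiv:2008.10732.

\bibitem{LS} A.~Lubotzky and D.~Segal, \emph{Subgroup Growth}, Birkh\"auser,
2003.

\bibitem{LT} J.-G.~Luque and J.-Y.~Thibon, Pfaffian and hafnian identities in
shuffle algebras, arXiv:math/0204026.

\bibitem{OM} O.~T.~O'Meara, \emph{Introduction to Quadratic Forms}, Springer,
1963.

\bibitem{PS} B.~Poonen and M.~Stoll, The Cassels--Tate pairing on polarized
abelian varieties, \emph{Ann. of Math.} \textbf{150} (1999), 1109--1149.

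\bibitem{PV} B.~Poonen and J.~F.~Voloch, Random Diophantine equations, in
\emph{Arithmetic of Higher-Dimensional Algebraic Varieties}, Birkh\"auser,
2004, 175--184.

\bibitem{Se} J.-P.~Serre, \emph{A Course in Arithmetic}, Springer, 1973.

\bibitem{Sp} T.~A.~Springer, Quadratic forms over fields with a discrete
valuation I, \emph{Indag. Math.} \textbf{17} (1955), 352--362.

\end{thebibliography}

\end{document}
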